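\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thmi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remi}[thmi]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Db}{\overline{\mathcal D}}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Tt}{\mathcal T}
\newcommand{\cs}{\check S}
\newcommand{\gG}{\mathbf G}
\newcommand{\hH}{\mathbf H}
\newcommand{\T}{\mathrm T}
\newcommand{\hb}{\mathrm H_{\mathrm b}}
\newcommand{\tS}{\widetilde\Sigma}
\DeclareMathOperator{\Arg}{Arg}

\title[The structure of maximal representations]
{A short proof of the structure theorem\\ for maximal representations}
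\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the structure theorem of Burger, Iozzi and Wienhard for maximal
representations of surface groups, for all groups of Hermitian type and all
compact oriented surfaces of negative Euler characteristic. An elementary
normalization extends the K\"ahler area to all triples in the closure of a
bounded symmetric domain, without increasing its supremum. Together with
Brouwer's fixed point theorem, this expresses the Toledo invariant as a finite
sum of areas of ideal triangles. For a maximal representation every term is
extremal, and the theorem follows by looking at adjacent triangles. The proof
uses no ergodic theory, boundary maps or tight homomorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a compact connected oriented surface with $\chi(\Sigma)\le-1$
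and possibly empty boundary, and let $\Gamma=\pi_1(\Sigma)$. Let $G$ be a Lie
group of Hermitian type whose symmetric space $\Xx$ has rank $r$. To a
homomorphism $\rho:\Gamma\to G$, Burger, Iozzi and Wienhard \cite{BIW} attach a
real number $\T(\Sigma,\rho)$, its \emph{Toledo invariant}, of absolute value at
most $r|\chi(\Sigma)|$. The definition is recalled in \S~\ref{subsec:def}. One
calls $\rho$ \emph{maximal} if
\[
\T(\Sigma,\rho)=r\,|\chi(\Sigma)|\,.
\]
This single equality has strong consequences for the image of $\rho$. Our aim is
to derive them directly from classical facts on bounded symmetric domains and
algebraic groups.

\subsection{The structure theorem}
The following is Theorem~5 of \cite{BIW}.

\begin{thmi}\label{thm:main}
Suppose that $G=\gG(\RR)^\circ$ is of Hermitian type, where $\gG$ is a connected
semisimple $\RR$-group. Every maximal representation $\rho:\Gamma\to G$ has the
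following properties:
\begin{enumerate}
\item it is faithful and $\rho(\Gamma)$ is discrete;
\item the Zariski closure $\hH$ of $\rho(\Gamma)$ in $\gG$ is reductive;
\item the centralizer of $H=\hH(\RR)^\circ$ in $G$ is compact, and the symmetric
space $\Yy$ of $H$ is Hermitian of tube type;
\item some maximal tube type subdomain of $\Xx$ is invariant under $\rho(\Gamma)$.
\end{enumerate}
\end{thmi}

\noindent{\small[Assertions (1) and (4) are proved in \S~\ref{sec:boundary} if
$\partial\Sigma\ne\emptyset$ and in \S~\ref{sec:closed} if
$\partial\Sigma=\emptyset$. Assertions (2) and (3) are proved in
\S~\ref{sec:zariski}.]}

\begin{remi}
\begin{enumerate}
\item Special cases go back to Goldman \cite{Goldman}, Toledo \cite{Toledo},
Hern\'andez \cite{Hernandez}, Bradlow, Garc\'{\i}a-Prada and Gothen \cite{BGG},
and Koziarz and Maubon \cite{KM}.
\item The proof in \cite{BIW} identifies $\T(\Sigma,\rho)$ with an integral over
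$\Gamma\backslash\mathrm{PU}(1,1)$. It treats Zariski dense representations with
measurable boundary maps and the Hermitian triple product, and it reduces the
general case to that one with the structure theory of tight homomorphisms
\cite{tight}. We use none of these tools. Bounded cohomology appears here only
in the definition of $\T(\Sigma,\rho)$. The theorems of \cite{BIW} on boundary
maps and rotation numbers are neither used nor reproved.
\item Shorter proofs of discreteness, based on quasimorphisms, were given by
Calegari \cite{Calegari} in a symplectic setting, and by Ben Simon, Burger,
Hartnick, Iozzi and Wienhard \cite{BBHIW}, who obtain all of assertion (1). The
latter argument still relies on the integral formula. It applies to weakly
maximal representations, for which assertion (2) can fail.
\end{enumerate}
\end{remi}

\subsection{The area of ideal triangles}
Realize $\Xx$ as a bounded convex domain $\Dd$, with K\"ahler form $\omega$ and
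Shilov boundary $\cs$. For $x,y,w\in\Dd$, let $A(x,y,w)$ be the integral of
$\omega/2\pi$ over a triangle with these vertices and geodesic sides.

\begin{thmi}\label{thm:area}
The function $A$ extends to a $G$-invariant alternating cocycle
$\beta:\Db^{\,3}\to[-r/2,r/2]$. If $\beta(x,y,w)=r/2$, then $x,y,w$ are pairwise
transverse points of $\cs$ and lie in the closure of a common maximal tube type
subdomain.
\end{thmi}

\noindent{\small[Theorem~\ref{thm:area} is proved in \S~\ref{sec:area}.]}

\smallskip
The construction is simple. For $x,y\in\Db$, the function $z\mapsto A(z,x,y)$
makes sense on $\Dd$ up to an additive constant. We choose the constant that
centers its range at $0$.

The advantage of working on all of $\Db$ is that every element of $G$ has a fixed
point there, by Brouwer's theorem. Suppose that $\partial\Sigma\neq\emptyset$,
and choose a fixed point for the holonomy of each boundary component. Then
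$\T(\Sigma,\rho)$ is the sum of the values of $\beta$ on the $2|\chi(\Sigma)|$
triangles of an ideal triangulation. If $\rho$ is maximal, each value is $r/2$,
\emph{whichever fixed points were chosen}. This has three consequences. The
triangles cut out disjoint open subsets of $\Dd$, which gives (1). Adjacent
triangles lie in the same tube type subdomain, which gives (4). The fixed points
cannot all be chosen in a proper face of $\Db$, which gives (2) and the first half
of (3). The second half of (3) follows from (4), and closed surfaces are reduced
to surfaces with boundary.

\begin{remi}
Several ingredients have precedents.
\begin{enumerate}
\item Clerc and {\O}rsted \cite{CO} extended $A$ to transverse triples and
described the extremal ideal triangles. Clerc \cite{Clerc} extended it to all of
$\cs^3$ by taking restricted limits. The results on tube type subdomains in
\S~\ref{subsec:tube} are known, see \cite{Wienhard} and
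\cite[Proposition~5.6]{tight}; we include short proofs. We have not found the
centering construction in the literature.
\item Formulas for $\T(\Sigma,\rho)$ as a sum of Maslov indices are due to Strubel
\cite{Strubel}, for pairs of pants and groups of tube type, and to Alessandrini,
Guichard, Rogozinnikov and Wienhard \cite{AGRW}, for symplectic groups. Both
formulas assume that the boundary holonomy has fixed points in $\cs$. Here that
is a conclusion.
\item Kim, Pansu and Wan \cite{KPW} use Brouwer fixed points in $\Db$ to obtain
invariant primitives of $\omega$ along $\partial\Sigma$. They also give a
geometric proof of the Milnor--Wood inequality.
\item Burelle and Treib \cite{BT} deduce from the boundary maps of \cite{BIW} that
maximal representations of surfaces with boundary play ping-pong on $\cs$. The
argument in \S~\ref{subsec:discrete} is a ping-pong inside $\Dd$. The comparison
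of ranks in \S~\ref{subsec:Y} follows \cite[\S~6]{BIW}.
\end{enumerate}
\end{remi}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bounded symmetric domains}
A Lie group $G$ is \emph{of Hermitian type} if it is connected and semisimple,
with finite center and no compact factors, and if its symmetric space $\Xx$ is
Hermitian. We fix the complex structure, and we scale the metric so that each
irreducible factor has minimal holomorphic sectional curvature $-1$. We identify
$\Xx$ with its Harish-Chandra realization $\Dd$ in a Hermitian vector space $V$.
The following facts are classical, see \cite{Loos,Satake,FK,KW,WK}.

\begin{enumerate}
\item[(2.a)] The domain $\Dd$ is bounded and convex. The group $G$ acts on $\Db$
by maps that are holomorphic near $\Db$. The stabilizer $K$ of $0$ acts unitarily
on $V$ and induces all rotations $z\mapsto e^{i\theta}z$. Every $x\in\Db$ has
singular values $s_1,\dots,s_r\in[0,1]$, with $\|x\|^2=\sum s_i^2$. The Shilov
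boundary $\cs$ is the $G$-orbit defined by $s_1=\dots=s_r=1$.

\item[(2.b)] The \emph{generic norm} $h(z,w)$ is a $K$-invariant polynomial in
$(z,\bar w)$ of degree $r$ in $z$. It has no zero on $\Dd\times\Db$, and
\[
h(w,z)=\overline{h(z,w)},\qquad h(0,w)=1,\qquad
h(\zeta x,x)=\prod_{i=1}^r(1-\zeta s_i^2)
\]
for $\zeta\in\CC$. For each $g\in G$ there is a continuous
$j:\Db\to\CC^\times$ such that $h(gx,gy)=j(x)h(x,y)\overline{j(y)}$.
Two points $x,y\in\Db$ are \emph{transverse} if $h(x,y)\ne0$.

\item[(2.c)] \cite{DT,CO} Let $\arg h$ be the continuous argument of $h$ on
$\Dd\times\Dd$ that vanishes at $(0,0)$. For $x,y,w\in\Dd$,
\[
\pi A(x,y,w)=\arg h(x,y)+\arg h(y,w)+\arg h(w,x)\,.
\]

\item[(2.d)] Each $e\in\cs$ defines an orthogonal Peirce decomposition
$V=V_2(e)\oplus V_1(e)$ with $e\in V_2(e)$. The maps
$k_\theta=\mathrm{id}\oplus e^{i\theta}$ are induced by $K$. We have
$V_2(ke)=kV_2(e)$ for $k\in K$, and $V_2(e')=V_2(e)$ for $e'\in\cs\cap V_2(e)$.
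The \emph{maximal tube type subdomains} are the $G$-translates of
$\Tt_e=\Dd\cap V_2(e)$. The group $G$ is transitive on transverse pairs in $\cs$.
The stabilizer $G_e$ of $\Tt_e$ is transitive on $\Tt_e$ and on transverse pairs
in $\cs\cap V_2(e)$.

\item[(2.e)] Every proper parabolic subgroup of $G$ preserves a proper boundary
component of $\Dd$. The closure of such a component is a compact convex set in
which no two points are transverse.
\end{enumerate}

\subsection{Transverse triples}
Let $x,y\in\Db$. By (2.b), the polynomial $\zeta\mapsto h(\zeta x,y)$ has no zero
in the open unit disk, so that
\[
h(\zeta x,y)=\prod_{i=1}^r(1-\zeta\lambda_i),\qquad |\lambda_i|\le1\,.
\]
The unordered tuple of the $\lambda_i=\lambda_i(x,y)$ depends continuously on
$(x,y)$. The points are transverse exactly when no $\lambda_i$ equals $1$. In that
case each $1-\lambda_i$ has positive real part, and we set
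\[
\alpha(x,y)=\frac1\pi\sum_{i=1}^r\Arg(1-\lambda_i)\in\Big(-\frac r2,\frac r2\Big).
\]
The function $\alpha$ is continuous and antisymmetric, $\alpha(0,y)=0$, and
$\pi\alpha=\arg h$ on $\Dd\times\Dd$. By (2.c), the formula
\[
A(x,y,w)=\alpha(x,y)+\alpha(y,w)+\alpha(w,x)
\]
extends $A$ continuously, and hence $G$-invariantly, to pairwise transverse
triples in $\Db$. Moving $z$ to $0$ shows that
\begin{equation}\label{eq:strict}
|A(z,x,y)|<r/2\qquad\text{for $z\in\Dd$ and transverse $x,y\in\Db$.}
\end{equation}
If $e\in\cs$ and $|\zeta|=|\zeta'|=1$, then all $\lambda_i(\zeta e,\zeta'e)$ equal
$\zeta\bar\zeta'$. For distinct points $\zeta_0,\zeta_1,\zeta_2$ of the unit
circle this gives
\begin{equation}\label{eq:disk}
A(\zeta_0e,\zeta_1e,\zeta_2e)=\pm r/2\,,
\end{equation}
according to their cyclic order. In particular the supremum of $A$ on $\Dd^3$ is
$r/2$.

\subsection{Algebraic and discrete subgroups}
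We need three more classical facts. In the first two, $G=\gG(\RR)^\circ$ is as in
Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(2.f)] \cite{BorelTits,Borel} The normalizer in $\gG$ of a nontrivial
unipotent $\RR$-subgroup lies in a proper parabolic $\RR$-subgroup. So does the
centralizer of a nontrivial $\RR$-split torus. An $\RR$-group whose group of real
points is noncompact contains a subgroup of one of these two kinds.
\item[(2.g)] \cite{Mostow} If $\hH<\gG$ is a reductive $\RR$-subgroup, then
$H=\hH(\RR)^\circ$ is stable under a Cartan involution of $G$. Thus $H$ has a
totally geodesic orbit in $\Xx$ whose stabilizers are maximal compact in $H$.
\item[(2.h)] (Zassenhaus, see \cite[Theorem~8.16]{Rag}) There is a neighborhood
$U$ of the identity in $G$ such that every discrete subgroup generated by
elements of $U$ is nilpotent.
\end{enumerate}

\section{The area cocycle on the closed domain}\label{sec:area}

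In this section we prove Theorem~\ref{thm:area}.

\subsection{The extension}
For $x,y\in\Db$, consider the continuous function
\[
f_{xy}:\Dd\to\RR,\qquad f_{xy}(z)=\alpha(z,x)-\alpha(z,y)\,.
\]
If $x$ and $y$ are transverse, then $A(z,x,y)=f_{xy}(z)+\alpha(x,y)$. In that case
the difference $f_{xy}(z)-f_{xy}(z')$ is a $G$-invariant function of
$(z,z',x,y)$, and by \eqref{eq:strict} its absolute value is at most $r$. By
continuity in $(x,y)$, both properties hold for all $x,y\in\Db$. Now center the
range of $f_{xy}$, by setting
\[
m(x,y)=-\tfrac12\big(\sup f_{xy}+\inf f_{xy}\big),\qquad
\sigma_{xy}=f_{xy}+m(x,y)\,.
\]
The function $\sigma_{xy}$ depends only on the differences of values of $f_{xy}$.
Therefore
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma_{gx,gy}(gz)=\sigma_{xy}(z),\qquad \sigma_{yx}=-\sigma_{xy},\\
\sup\sigma_{xy}=-\inf\sigma_{xy}=\|\sigma_{xy}\|_\infty\le r/2\,.
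\end{gathered}
\end{equation}
Since $f_{xy}+f_{yw}+f_{wx}=0$, the function
$\sigma_{xy}+\sigma_{yw}+\sigma_{wx}$ is constant on $\Dd$. We define $\beta$ to
be its value:
\begin{equation}\label{eq:beta}
\beta(x,y,w)=\sigma_{xy}+\sigma_{yw}+\sigma_{wx}=m(x,y)+m(y,w)+m(w,x)\,.
\end{equation}

\begin{lemma}\label{lem:ext}
The function $\beta$ is a $G$-invariant alternating cocycle on $\Db$ which agrees
with $A$ on $\Dd^3$, and
\[
|\beta(x,y,w)|\le\min\big\{\|\sigma_{xy}\|_\infty,\|\sigma_{yw}\|_\infty,
\|\sigma_{wx}\|_\infty\big\}\le r/2\,.
\]
\end{lemma}

\begin{proof}
The first expression in \eqref{eq:beta} shows that $\beta$ is invariant, and the
second that it is an alternating cocycle. If $x,y\in\Dd$, the geodesic symmetry at
their midpoint is induced by $G$ and exchanges them. So the range of
$A(\cdot,x,y)$ is symmetric about $0$, which means that $m(x,y)=\alpha(x,y)$. Thus
$\beta=A$ on $\Dd^3$.

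Let $a\ge b\ge c$ be the three norms. Evaluate \eqref{eq:beta} along a sequence in
$\Dd$ on which the function of norm $a$ tends to $-a$. This gives
$\beta(x,y,w)\le-a+b+c\le c$. The same argument applies to $-\beta$.
\end{proof}

\subsection{Maximal triples are transverse and lie in $\cs$}
A triple in $\Db$ is \emph{maximal} if $\beta$ takes the value $r/2$ on it. By
Lemma~\ref{lem:ext}, the next lemma applies to each of its three sides.

\begin{lemma}\label{lem:transverse}
If $\|\sigma_{xy}\|_\infty=r/2$, then $x$ and $y$ are transverse and
$m(x,y)=\alpha(x,y)$. In particular $\sigma_{xy}=A(\cdot,x,y)$.
\end{lemma}

\begin{proof}
Let $\zeta$ tend to $1$ in the open unit disk, and let $a$ be a cluster value of
the bounded function
\[
\alpha(\zeta x,y)=\frac1\pi\sum_{i=1}^r\Arg\big(1-\zeta\lambda_i(x,y)\big)\,.
\]
Applying \eqref{eq:strict} to $(z,\zeta x,y)$ and passing to the limit gives
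$|f_{xy}+a|\le r/2$ on $\Dd$. As $\sup f_{xy}-\inf f_{xy}=r$, this forces
$a=m(x,y)$. Hence $\alpha(\zeta x,y)$ converges to $m(x,y)$. The terms with
$\lambda_i\ne1$ converge, while $\Arg(1-\zeta)$ does not. So no $\lambda_i$ equals
$1$, and the limit is $\alpha(x,y)$.
\end{proof}

A maximal triple is thus pairwise transverse and satisfies $A(x,y,w)=r/2$.

\begin{lemma}\label{lem:shilov}
If $x,y,w\in\Db$ are pairwise transverse and $|A(x,y,w)|=r/2$, then
$x,y,w\in\cs$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $A(x,y,w)=r/2$, and it is enough to treat $x$. Put
$\delta(z)=r/2-A(z,y,w)$. We claim that, for all $z\in\Dd$,
\begin{equation}\label{eq:julia}
\frac{h(z,z)\,|h(y,w)|}{|h(z,y)|\,|h(z,w)|}\le\big(2\pi\delta(z)\big)^r .
\end{equation}
Both sides are $G$-invariant functions of $(z,y,w)$, so we may take $z=0$. Write
$\lambda_i=\lambda_i(y,w)$ and $\theta_i=\Arg(1-\lambda_i)$. The left side is then
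$\prod|1-\lambda_i|$, and $\pi\delta(0)$ is the sum of the positive numbers
$\pi/2-\theta_i$. From $|\lambda_i|\le1$ we get
\[
|1-\lambda_i|\le2\cos\theta_i\le2(\pi/2-\theta_i)\le2\pi\delta(0)\,,
\]
which proves the claim.

Now take $z=tx$ and let $t$ increase to $1$. The polynomials $h(tx,y)$ and
$h(tx,w)$ do not vanish at $t=1$, so $\delta(tx)$ is smooth up to $t=1$, where it
vanishes. Hence $\delta(tx)=O(1-t)$. As $h(y,w)\neq0$, the inequality
\eqref{eq:julia} gives
\[
\prod_{i=1}^r(1-t^2s_i^2)=h(tx,tx)=O\big((1-t)^r\big)\,.
\]
So all the singular values $s_i$ of $x$ equal $1$.
\end{proof}

\subsection{Maximal triples and tube type subdomains}\label{subsec:tube}
The following lemma completes the proof of Theorem~\ref{thm:area}.

\begin{lemma}\label{lem:tube}
Two transverse points $x,y\in\cs$ lie in the closure of exactly one maximal tube
type subdomain $\Tt(x,y)$. This closure contains every $w\in\Db$ that is
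transverse to $x$ and $y$ and satisfies $|A(x,y,w)|=r/2$.
\end{lemma}

\begin{proof}
By (2.d) we may assume that $(x,y)=(e,-e)$. These points lie in the closure of
$\Tt_e$. Let $w$ be as in the statement, and let $p$ be the orthogonal projection
onto $V_2(e)$. It is the average of the maps $k_\theta$, so $pw\in\Db$ by
convexity. The polynomials $h(\cdot,\pm e)$ are invariant under the $k_\theta$, so
they factor through $p$. Thus $pw$ is transverse to $\pm e$ and
$A(e,-e,pw)=A(e,-e,w)$. By Lemma~\ref{lem:shilov}, both $w$ and $pw$ lie in $\cs$.
They therefore have the same norm, and $w=pw\in V_2(e)$.

For uniqueness, suppose that the closure of $g\Tt_e$ contains $\pm e$. After
multiplying $g$ on the right by an element of $G_e$, we may assume that $g$ fixes
$e$ and $-e$. By \eqref{eq:disk} and the first paragraph, $g(\zeta e)\in V_2(e)$
whenever $|\zeta|=1$. The mean value property gives $g(0)\in\Tt_e$. Choose
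$g'\in G_e$ such that $k=g'g$ fixes $0$. Then $ke=g'e\in\cs\cap V_2(e)$, so
$kV_2(e)=V_2(ke)=V_2(e)$. Hence $k\in G_e$ and $g\Tt_e=\Tt_e$.
\end{proof}

\section{The Toledo invariant as a finite sum}\label{sec:toledo}

\subsection{Definition and basic properties}\label{subsec:def}
Let $\rho:\Gamma\to G$ be a homomorphism and let $\tS$ be the universal cover of
$\Sigma$. Any $\rho$-equivariant map $F:\tS\to\Db$, continuous or not, defines a
bounded singular cocycle on $\Sigma$ by
\[
c_F(\tau)=\beta\big(F(\tau_0),F(\tau_1),F(\tau_2)\big)\,,
\]
where the $\tau_i$ are the vertices of a lift of the simplex $\tau$. When $F$ takes
its values in one $\rho(\Gamma)$-orbit in $\Dd$, the class of $c_F$ in
$\hb^2(\Sigma,\RR)\cong\hb^2(\Gamma,\RR)$ is the pullback under $\rho$ of the
bounded K\"ahler class. The components of $\partial\Sigma$ have amenable
fundamental groups, so this class has a unique preimage in
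$\hb^2(\Sigma,\partial\Sigma,\RR)$. By definition \cite[\S~1.1]{BIW},
$\T(\Sigma,\rho)$ is the value of that preimage on the fundamental class
$[\Sigma,\partial\Sigma]$.

Let $C\supset\partial\Sigma$ be a finite union of disjoint noncontractible simple
closed curves. We call $F$ \emph{adapted to} $C$ if it is constant on each
component of the preimage of $C$ in $\tS$.

\begin{lemma}\label{lem:brouwer}
Let $E\subset\Db$ be $\rho(\Gamma)$-invariant and homeomorphic to a nonempty
compact convex set. Then there is an equivariant map $F:\tS\to E$ adapted to $C$.
For every adapted $F$, the cocycle $c_F$ vanishes on $\partial\Sigma$ and
\[
\T(\Sigma,\rho)=\big\langle c_F,[\Sigma,\partial\Sigma]\big\rangle\,.
\]
\end{lemma}

\begin{proof}
Choose one lift of each component of $C$. Its stabilizer in $\Gamma$ is cyclic, so
it has a fixed point in $E$ by Brouwer's theorem. Send the lift to that point and
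extend equivariantly. Since $\Gamma$ acts freely on $\tS$, we may then extend $F$
to the remaining orbits at will.

For two equivariant maps $F$ and $F'$, the cocycle identity shows that
$c_{F'}-c_F$ is the coboundary of the bounded $1$-cochain
\[
\tau\longmapsto\beta\big(F(\tau_0),F'(\tau_0),F'(\tau_1)\big)
-\beta\big(F(\tau_0),F(\tau_1),F'(\tau_1)\big)\,.
\]
So all the $c_F$ define the same class in $\hb^2(\Sigma,\RR)$. If $F$ is adapted,
then $c_F$ vanishes on simplices in $\partial\Sigma$, because $\beta$ is
alternating. It therefore represents the preimage of this class in
$\hb^2(\Sigma,\partial\Sigma,\RR)$.
\end{proof}

As $c_F$ is alternating, its value on $[\Sigma,\partial\Sigma]$ is the sum of its
values on the positively oriented triangles of any triangulation. For a surface
$\Sigma'$ mapping to $\Sigma$, we keep the letter $\rho$ for the induced
representation of $\pi_1(\Sigma')$.

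\begin{cor}\label{cor:add}
If cutting $\Sigma$ along $C$ yields the pieces $\Sigma_1,\dots,\Sigma_n$, then
$\T(\Sigma,\rho)=\sum_i\T(\Sigma_i,\rho)$. If $\Sigma'\to\Sigma$ is a covering of
degree $d$, then $\T(\Sigma',\rho)=d\,\T(\Sigma,\rho)$.
\end{cor}

\begin{proof}
Compute both sides with a single map $F$ adapted to $C$ and a triangulation whose
$1$-skeleton contains $C$.
\end{proof}

\subsection{The formula}\label{subsec:formula}
Suppose that $\partial\Sigma\ne\emptyset$. Cut $\Sigma$ along disjoint arcs into
$2|\chi(\Sigma)|$ hexagons, whose sides are alternately arcs and segments of
$\partial\Sigma$. The lifts of the hexagons to $\tS$ will be called \emph{tiles}.
Their adjacency graph is a tree, and $\Gamma$ permutes them freely.

Let $B$ be the set of components of $\partial\tS$. A tile meets three elements of
$B$, which the orientation puts in a cyclic order $u,v,w$. We regard the tile as
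an ideal triangle $\Delta=(u,v,w)$ with oriented \emph{sides} $(u,v)$, $(v,w)$ and
$(w,u)$. Adjacent tiles give opposite orientations to their common side.

A \emph{framing} is a $\rho$-equivariant map $\varphi:B\to\Db$. Its values on
different $\Gamma$-orbits can be chosen independently. By
Lemma~\ref{lem:brouwer}, there are framings with values in any set $E$ as in that
lemma, in particular in $\Db$.

\begin{prop}\label{prop:formula}
For every framing $\varphi$,
\[
\T(\Sigma,\rho)=\sum_{(u,v,w)}\beta\big(\varphi(u),\varphi(v),\varphi(w)\big)\,,
\]
where the sum runs over representatives of the $2|\chi(\Sigma)|$ orbits of tiles.
\end{prop}

\begin{proof}
Extend $\varphi$ to an equivariant map $F$ adapted to $\partial\Sigma$. Divide each
hexagon into four triangles by joining alternate vertices. The three outer
triangles have two vertices on the same element of $B$, so $c_F$ vanishes on them.
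The inner one contributes $\beta(\varphi(u),\varphi(v),\varphi(w))$.
\end{proof}

\begin{cor}\label{cor:max}
Whether or not $\Sigma$ has boundary, $|\T(\Sigma,\rho)|\le r|\chi(\Sigma)|$. If
$\rho$ is maximal, then:
\begin{enumerate}
\item it is maximal on every connected finite cover of $\Sigma$, and on every
piece of a decomposition of $\Sigma$ into pairs of pants;
\item if $\partial\Sigma\neq\emptyset$, every framing sends every tile to a
maximal triple.
\end{enumerate}
\end{cor}

\begin{proof}
If $\partial\Sigma\ne\emptyset$, the inequality and (2) follow from
Proposition~\ref{prop:formula} and the bound $|\beta|\le r/2$.
Corollary~\ref{cor:add} then gives the inequality for closed surfaces, as well
as~(1).
\end{proof}

\section{Structure of maximal representations: surfaces with
boundary}\label{sec:boundary}

In this section and the next, $G$ is any group of Hermitian type.

\begin{thm}\label{thm:boundary}
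Suppose that $\partial\Sigma\ne\emptyset$ and that $\rho:\Gamma\to G$ is maximal.
Then $\rho$ is faithful, has discrete image, and preserves a maximal tube type
subdomain. If $\Sigma$ is a pair of pants, this subdomain is unique.
\end{thm}

\subsection{The representation is faithful and discrete}\label{subsec:discrete}
Fix a framing $\varphi$. For an oriented side $a=(u,v)$, write
$\sigma_a=\sigma_{\varphi(u)\varphi(v)}$. If $a,b,c$ are the sides of a tile
$\Delta$, then Corollary~\ref{cor:max}(2) gives
\begin{equation}\label{eq:tile}
\sigma_a+\sigma_b+\sigma_c=r/2\,.
\end{equation}
Each of the three functions has infimum $-r/2$, by Lemma~\ref{lem:ext}. Each is
everywhere less than $r/2$, by Lemma~\ref{lem:transverse} and \eqref{eq:strict}.
Consider the open set
\[
R_\Delta=\{z\in\Dd:\ \sigma_a(z)>0,\ \sigma_b(z)>0,\ \sigma_c(z)>0\}\,.
\]
For the Poincar\'e disk, this is the interior of an ideal triangle.

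\emph{The set $R_\Delta$ is not empty.} By \eqref{eq:tile}, the sum of any two of
the three functions is positive. So the nonempty closed sets $\{\sigma_a\le0\}$,
$\{\sigma_b\le0\}$ and $\{\sigma_c\le0\}$ are pairwise disjoint. They cannot cover
the connected space $\Dd$.

\emph{Distinct tiles give disjoint sets.} Let
$\Delta=\Delta_0,\dots,\Delta_n=\Delta'$ be the path joining two distinct tiles in
the adjacency tree. Let $a_k$ be the side common to $\Delta_{k-1}$ and $\Delta_k$,
oriented as a side of $\Delta_{k-1}$. For $0<k<n$, the sides of $\Delta_k$ are the
reverse of $a_k$, the side $a_{k+1}$, and a third side $b$. Thus \eqref{eq:tile}
reads
\[
\sigma_{a_{k+1}}-\sigma_{a_k}=r/2-\sigma_b>0\,.
\]
It follows that $\sigma_{a_n}\ge\sigma_{a_1}>0$ on $R_\Delta$, whereas
$\sigma_{a_n}<0$ on $R_{\Delta'}$.

By \eqref{eq:sigma} we have $\rho(\gamma)R_\Delta=R_{\gamma\Delta}$, and
$\gamma\Delta\ne\Delta$ when $\gamma\ne1$. Fix $z\in R_\Delta$. The neighborhood
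$\{g\in G:gz\in R_\Delta\}$ of the identity then contains $\rho(\gamma)$ only for
$\gamma=1$. So $\rho$ is faithful and has discrete image.

\subsection{The invariant tube type subdomain}
By Theorem~\ref{thm:area} and Lemma~\ref{lem:tube}, the triple $\varphi(\Delta)$
lies in the closure of a unique maximal tube type subdomain $\Tt_\Delta$, and any
two of its points determine $\Tt_\Delta$. Adjacent tiles share two vertices, so
$\Tt_\Delta$ does not depend on $\Delta$. Since
$\rho(\gamma)\Tt_\Delta=\Tt_{\gamma\Delta}$, this subdomain is invariant.

Now let $\Sigma$ be a pair of pants, cut along its three seams. The vertices
$u,v,w$ of a tile then lie in three different $\Gamma$-orbits. Let $\Tt$ and
$\Tt'$ be invariant maximal tube type subdomains. Their closures are homeomorphic
to compact convex sets, so there are framings $\varphi$ and $\varphi'$ with values
in $\overline\Tt$ and $\overline{\Tt'}$ respectively. The triple
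$(\varphi(u),\varphi(v),\varphi'(w))$ also comes from a framing, so it is maximal.
By Lemma~\ref{lem:tube}, $\varphi'(w)$ lies in the closure of
$\Tt(\varphi(u),\varphi(v))=\Tt$. In the same way $\varphi'(u)\in\overline\Tt$.
Hence $\Tt=\Tt(\varphi'(u),\varphi'(w))=\Tt'$, and Theorem~\ref{thm:boundary} is
proved.\qed

\section{Structure of maximal representations: closed surfaces}\label{sec:closed}

\begin{thm}\label{thm:closed}
Suppose that $\partial\Sigma=\emptyset$ and that $\rho:\Gamma\to G$ is maximal.
Then $\rho$ is faithful, has discrete image, and preserves a maximal tube type
subdomain.
\end{thm}

The next lemma reduces this to Theorem~\ref{thm:boundary}.

\begin{lemma}\label{lem:three}
Any three elements of $\Gamma$ lie in a subgroup $\pi_1(\Sigma')<\Gamma$, where
$\Sigma'$ is a compact surface with nonempty boundary on which $\rho$ is maximal.
\end{lemma}

\begin{proof}
The first Betti number of $\Sigma$ is at least $4$, so some epimorphism
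$\Gamma\to\ZZ$ kills the three elements. Like every epimorphism onto $\ZZ$, it is
given by intersection with a nonseparating simple closed curve
\cite[Proposition~6.2]{FM}. The associated cyclic cover is an infinite chain of
copies of the surface obtained by cutting $\Sigma$ along this curve. The three
elements lift to loops with a common base point. These loops lie in a finite
subchain $\Sigma'$, say of length $n$, whose fundamental group injects into
$\Gamma$. We have $\chi(\Sigma')=n\chi(\Sigma)$, and
$\T(\Sigma',\rho)=n\T(\Sigma,\rho)$ by Corollary~\ref{cor:add}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:three} and Theorem~\ref{thm:boundary}, every subgroup of
$\Gamma$ generated by three elements is free, is mapped injectively onto a
discrete group, and preserves a maximal tube type subdomain. In particular $\rho$
is faithful.

Let $U$ be as in (2.h). Any two elements of $\rho^{-1}(U)$ generate a group that is
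both free and nilpotent, so they commute. Centralizers of nontrivial elements of
$\Gamma$ are cyclic. Hence $\rho^{-1}(U)$ lies in a cyclic subgroup, whose image is
discrete. The identity is therefore isolated in $\rho(\Gamma)$.

Finally, let $a,b$ generate the fundamental group of a piece of a pants
decomposition of $\Sigma$. By Corollary~\ref{cor:max}(1) and
Theorem~\ref{thm:boundary}, $\rho(\langle a,b\rangle)$ preserves exactly one
maximal tube type subdomain $\Tt$. For any $\gamma\in\Gamma$, the group
$\rho(\langle a,b,\gamma\rangle)$ preserves some such subdomain, which must be
$\Tt$. So $\Tt$ is $\rho(\Gamma)$-invariant.
\end{proof}

\section{Structure of maximal representations: the Zariski
closure}\label{sec:zariski}

It remains to prove assertions (2) and (3) of Theorem~\ref{thm:main}. From now on
$G=\gG(\RR)^\circ$, and $\Sigma$ may or may not have boundary.

\subsection{Reductivity and the centralizer}

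\begin{prop}\label{prop:parabolic}
The image of a maximal representation $\rho$ lies in no proper parabolic subgroup
of $G$. Its Zariski closure is reductive, and its centralizer in $G$ is compact.
\end{prop}

\begin{proof}
For the first assertion we may restrict $\rho$ to a pair of pants, by
Corollary~\ref{cor:max}(1). If the image lay in a proper parabolic subgroup, then
by (2.e) it would preserve a compact convex set $E\subset\Db$ without transverse
pairs. There would be a framing with values in $E$. This is impossible, since the
framing sends tiles to maximal triples, which are pairwise transverse.

The image normalizes the unipotent radical of its Zariski closure, so this radical
is trivial by (2.f). If the centralizer were noncompact, the image would
centralize a nontrivial unipotent $\RR$-subgroup or a nontrivial $\RR$-split
torus. This too is excluded by (2.f).
\end{proof}

This proves (2). The subgroup $\rho^{-1}(H)$ has finite index in $\Gamma$, and we
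replace $\Sigma$ by the corresponding cover. Then $\rho$ is still maximal, it
takes its values in $H$, and the Zariski closure of its image still contains $H$.
By Proposition~\ref{prop:parabolic}, the centralizer of $H$ in $G$ is compact.

\subsection{$\Yy$ is Hermitian of tube type}\label{subsec:Y}
The center of $H$ is now known to be compact. So $H$ is an almost direct product
of a compact group and of noncompact almost simple groups $H_1,\dots,H_n$.
Accordingly $\Yy=\Yy_1\times\dots\times\Yy_n$, with $\Yy_i$ irreducible of rank
$r_i$. By (2.g) we regard $\Yy$ as a totally geodesic $H$-orbit in $\Dd$.

The restriction of $\omega$ to $\Yy$ is an $H$-invariant $2$-form. It is therefore
a linear combination of the normalized K\"ahler forms of those factors that are
Hermitian. Let $t_i$ be the coefficients, with $t_i=0$ if $\Yy_i$ is not Hermitian.
We choose the complex structures so that $t_i\ge0$. If $A_i$ is the area cocycle of
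$\Yy_i$, then
\begin{equation}\label{eq:split}
A(x,y,w)=\sum_{t_i>0}t_i\,A_i(x_i,y_i,w_i)\qquad\text{for }x,y,w\in\Yy\,.
\end{equation}

\emph{All the $t_i$ are positive, so $\Yy$ is Hermitian.} Suppose that $t_1=0$.
Restrict $\rho$ to a pair of pants on which it is maximal, with fundamental group
freely generated by $a$ and $b$. Write $\rho(a)=a_1a'$ and $\rho(b)=b_1b'$, where
$a_1,b_1\in H_1$ and $a',b'$ lie in the product of the other factors of $H$. Define
$\rho'$ by $a\mapsto a'$ and $b\mapsto b'$. The two representations act in the same
way on $\Yy_2\times\dots\times\Yy_n$. By \eqref{eq:split}, their orbit maps at a
point of $\Yy$ pull $A$ back to the same cocycle, so $\rho'$ is maximal. But the
image of $\rho'$ commutes with $H_1$, which lies in no compact subgroup of $G$.
This contradicts Proposition~\ref{prop:parabolic}.

\emph{The representations $\rho_i:\Gamma\to G_i=\mathrm{Isom}(\Yy_i)^\circ$
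induced by $\rho$ are maximal.} The supremum of $A_i$ is $r_i/2$, so
\eqref{eq:split} gives $\sum t_ir_i\le r$. Using \eqref{eq:split} again, together
with the inequality in Corollary~\ref{cor:max}, we obtain
\[
r|\chi(\Sigma)|=\T(\Sigma,\rho)=\sum_it_i\T(\Sigma,\rho_i)
\le\sum_it_ir_i|\chi(\Sigma)|\le r|\chi(\Sigma)|\,.
\]
Since every $t_i$ is positive, $\T(\Sigma,\rho_i)=r_i|\chi(\Sigma)|$ for all $i$.

\emph{Each $\Yy_i$ is of tube type.} By Theorems~\ref{thm:boundary} and
\ref{thm:closed}, $\rho_i(\Gamma)$ preserves a maximal tube type subdomain
$\Tt_i\subset\Yy_i$. The Lie algebra of the stabilizer of $\Tt_i$ in $H$ is
normalized by $\rho(\Gamma)$, hence by $H$ because of Zariski density. Its image in
the simple Lie algebra of $G_i$ is thus an ideal. This ideal is nonzero, since it
contains the infinitesimal transvections along $\Tt_i$. So all of $G_i$ preserves
$\Tt_i$, and $\Yy_i=\Tt_i$.

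A product of domains of tube type is of tube type, and the proof of
Theorem~\ref{thm:main} is complete.\qed

\appendix
\section{Index of notation}
{\small
\begin{tabular}{ll}
$\Dd$, $\cs$, $r$ & bounded realization of $\Xx$, its Shilov boundary, its rank\\
$h$, $\alpha$ & generic norm, and its argument divided by $\pi$\\
$A$ & area divided by $2\pi$, on pairwise transverse triples\\
$\sigma_{xy}$ & the function $\alpha(\cdot,x)-\alpha(\cdot,y)$ with its range centered\\
$\beta$ & extension of the area cocycle to $\Db^{\,3}$\\
$\Tt(x,y)$ & maximal tube type subdomain of a transverse pair in $\cs$\\
$B$, $\varphi$ & set of components of $\partial\tS$, and a framing $B\to\Db$\\
$R_\Delta$ & open subset of $\Dd$ attached to a tile $\Delta$
\end{tabular}}

\end{document}
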